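\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Quad}{\mathcal Q}
\newcommand{\Teich}{\mathcal T}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{citethm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
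\newtheorem{problem}[equation]{Problem}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\begin{document}
\title[The extremal length criterion for conformal embeddings]
  {A short proof of the extremal length criterion for conformal embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30F60; Secondary 30C75, 32G15}
\keywords{Conformal embeddings, extremal length, quadratic differentials}

\begin{abstract}
  Kahn, Pilgrim, and Thurston proved that an essential embedding of
  Riemann surfaces is homotopic to a conformal embedding exactly when
  it increases the extremal length of no simple multi-curve. We give a
  short proof that does not use Ioffe's theorem, Teichm\"uller's
  theorems, the heights theorem, or train tracks. A Lagrange multiplier
  supplies a quadratic differential, and rounding its heights supplies
  a multi-curve. Their theorems on strict embeddings and finite covers
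  follow with little more work.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Suppose that $f\colon R\hookrightarrow S$ is a topological embedding
between Riemann surfaces with finitely many components, handles,
punctures, and boundary circles. Kahn, Pilgrim, and Thurston
\cite{KPT} showed that extremal length decides whether $f$ can be
deformed to a conformal embedding. Our purpose is to prove their
criterion directly. Conventions are collected in
Sections~\ref{sec:top} and~\ref{sec:conf}.

\begin{definition}
  The \emph{stretch factor} of $f$ is
  \[
    \SF[f]\coloneqq\sup_C\frac{\EL_S[f(C)]}{\EL_R[C]},
  \]
  where $C$ ranges over simple closed multi-curves on $R$ of non-zero
  extremal length, and $\sup\emptyset=0$. We call $f$ \emph{essential}
  if it carries no component of $R\setminus\partial R$ into an open
  disk with at most one puncture.
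\end{definition}

\begin{theorem}[{\cite[Theorem 1]{KPT}}]\label{thm:main}
  An essential embedding $f\colon R\hookrightarrow S$ of Riemann
  surfaces is homotopic to a conformal embedding if and only if
  $\SF[f]\le1$.
\end{theorem}

The proof has two steps. We take an embedding of least dilatation~$K$
and vary it, allowing the boundary to move inward. Unless this yields
a conformal embedding with room to spare, a separating hyperplane
gives a quadratic differential for which $\partial R$ is horizontal
and the embedding is $x+iy\mapsto Kx+iy$. We then triangulate $R$ and
round the heights of the edges to rational numbers. The level sets of
the rounded height are multi-curves whose extremal length grows by
almost~$K$. In particular we recover the following.

\begin{proposition}[\cite{KPT}]\label{prop:qc}
  If $f$ is essential and $\SF[f]\ge1$, then $\SF[f]$ is the least
  dilatation of a quasi-conformal embedding homotopic to~$f$.
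\end{proposition}

The same two steps describe the case $\SF[f]<1$.

\begin{definition}
  A conformal embedding of $R$ in a connected surface is \emph{strict}
  if its image is not dense. It is \emph{annular} if it extends to a
  conformal embedding of a surface made by attaching an annulus along
  each component of~$\partial R$.
\end{definition}

\begin{theorem}[{\cite[Theorem 2]{KPT}}]\label{thm:strict}
  Let $f\colon R\hookrightarrow S$ be essential, with $S$ connected
  and $\partial R\ne\emptyset$. The following are equivalent:
  \begin{enumerate}
  \item\label{i:strict} $[f]$ contains a strict conformal embedding;
  \item\label{i:ann} $[f]$ contains an annular conformal embedding;
  \item\label{i:near} $[f]$ contains a conformal embedding
    $R\hookrightarrow S'$ for all $S'$ near $S$ in Teichm\"uller space;
  \item\label{i:sf} $\SF[f]<1$.
  \end{enumerate}
\end{theorem}

A finite cover $\wt S\to S$ of the compact surface $S$ pulls $f$ back
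to an embedding $\wt f\colon\wt R\hookrightarrow\wt S$. Write
$\wt\SF[f]$ for the supremum of $\SF[\wt f]$ over all such covers.

\begin{theorem}[{\cite[Theorem 3]{KPT}}]\label{thm:cover}
  For any embedding $f$ of Riemann surfaces, $\wt\SF[f]=\SF[f]$ when
  $\SF[f]\ge1$, and $\SF[f]\le\wt\SF[f]<1$ when $\SF[f]<1$.
\end{theorem}

We have made explicit that $R$ has boundary in
Theorem~\ref{thm:strict}, and that covers do not branch over punctures
in Theorem~\ref{thm:cover}. Both statements are false otherwise
(Example~\ref{ex:sphere}).

\subsection{History}
The proof of Theorem~\ref{thm:main} in \cite{KPT} starts from Ioffe's
theorem \cite{Ioffe} that an extremal quasi-conformal embedding is
conformal or is a Teichm\"uller map onto a slit domain. Fortier
Bourque \cite[Section~3]{FB} reproves that theorem, using
Teichm\"uller's existence and uniqueness theorems and explicit
modifications of the map. To pass from Ioffe's theorem to curves,
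\cite{KPT} uses train tracks to approximate measured foliations on $R$
and $S$ simultaneously, and then the continuity in the heights theorem
to take a limit. For closed targets, Masumoto and Shiba \cite{MS}
study the surfaces into which $R$ embeds by means of self-weldings and
Teichm\"uller rays. Earle and Marden \cite{EM} proved a case of
\eqref{i:strict}$\Rightarrow$\eqref{i:ann} in Theorem~\ref{thm:strict}.

Our first step, Proposition~\ref{prop:mult}, proves the part of
Ioffe's theorem that we need, together with its analogue for $K=1$
(compare \cite{FB}). Its model is the argument of Hamilton \cite{Ham}
and Krushkal \cite{Kru} for extremal homeomorphisms. Boundary
variations are also classical \cite{SS}, and deriving a multiplier
rule from Brouwer's theorem is a standard device in optimization. The
gain from combining them is that one inequality gives the form of the
map, the vanishing of the omitted area, and the sign of the
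differential on the boundary.

In the second step, Proposition~\ref{prop:round}, the idea of closing
up leaves by making periods rational goes back to Douady and Hubbard
\cite{DH}; in \cite{KPT} it is applied to train track weights. We
round on $R$ alone and estimate both extremal lengths by the coarea
formula, so no convergence of foliations is needed. Beyond basic facts
about surfaces and quasi-conformal maps, the proof of
Theorem~\ref{thm:main} quotes only the textbook
Theorems~\ref{thm:transverse} and~\ref{thm:bers}.

\subsection{Organization}
Sections~\ref{sec:top} and~\ref{sec:conf} contain background.
Section~\ref{sec:slit} proves Theorem~\ref{thm:main}.
Sections~\ref{sec:strict} and~\ref{sec:covers} deduce
Theorems~\ref{thm:strict} and~\ref{thm:cover}, and
Section~\ref{sec:future} raises a question.

\section{Topological setting}\label{sec:top}

We follow the conventions of \cite{KPT}.

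\begin{definition}
  A \emph{surface} $S$ is compact and oriented, may be disconnected or
  have boundary, and has finitely many marked interior points, its
  \emph{punctures}. Put $S^\bullet=S\setminus\partial S$, and let
  $S^\circ$ be $S^\bullet$ without the punctures. Maps $R\to S$, and
  homotopies of them, are continuous and carry $R^\circ$ into
  $S^\circ$. An \emph{embedding} is a map that is injective and
  orientation-preserving on $R^\circ$, and hence on~$R^\bullet$.

  A \emph{simple closed multi-curve} is a finite union of disjoint
  simple loops in~$S^\circ$. A loop is \emph{trivial} if it lies in a
  disk with at most one puncture.
\end{definition}

In the course of the proof we also meet \emph{open embeddings}, which
are defined only on~$R^\bullet$. Fix an injective map
$r\colon R\to R^\bullet$ that pushes $\partial R$ into a collar. The
homotopy class of an open embedding $g$ is by definition that of
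$g\circ r$. As $g\circ r$ can be smoothed by an isotopy, each class
contains a smooth embedding of the compact surface~$R$.

Call a sphere with at most two punctures \emph{exceptional}. We recall
why being essential is a homotopy invariant.

\begin{lemma}\label{lem:essential}
  If $f\colon R\hookrightarrow S$ is essential and $S$ is connected
  and not exceptional, then on no component of $R$ is $f$ homotopic
  into a disk with at most one puncture.
\end{lemma}

\begin{proof}
  Suppose that $R_0$ is such a component. Remove from it boundary
  collars and small disks about the punctures, leaving~$Y$. The image
  of $\pi_1(Y)$ in $\pi_1(S^\circ)$ is cyclic, and each boundary curve
  of $f(Y)$, being simple, bounds a disk with at most one puncture
  \cite{Eps}. If none of these disks contains $f(Y)$, they fill the
  rest of~$S$. Then $S$ is closed and $\pi_1(S^\circ)$ is cyclic, so
  $S$ is exceptional. If one of them does, add to it the image of the
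  adjacent removed piece of~$R_0^\bullet$. The result contains
  $f(R_0^\bullet)$, and is an open disk with at most one puncture or
  an exceptional sphere. All these outcomes are excluded.
\end{proof}

\section{Conformal setting}\label{sec:conf}

\subsection{Extremal length}
A \emph{Riemann surface} is a surface with a complex structure, which
is defined also at the punctures and the boundary. For a Borel
conformal metric $\rho$ on $S$, let $A_\rho$ denote area, and let
$\ell_\rho[C]$ be the infimum of the lengths of multi-curves homotopic
to $C$ in~$S^\circ$. Then
\[
  \EL_S[C]\coloneqq\sup_{0<A_\rho(S)<\infty}
  \frac{\ell_\rho[C]^2}{A_\rho(S)}.
\]
Trivial loops contribute nothing. Pulling back metrics gives the
standard inequality
\begin{equation}\label{eq:qc}
  \EL_S[g(C)]\le K\EL_R[C]
\end{equation}
for a $K$-quasi-conformal open embedding~$g$. By Cauchy--Schwarz,
extremal length is additive over the components of a surface. So
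$\SF[f]$ is the largest of the stretch factors of the restrictions
$f^{-1}(S_i)\hookrightarrow S_i$ to the components $S_i$ of~$S$, and
\emph{we may assume in all proofs that $S$ is connected}.

\subsection{Quadratic differentials}
For a connected Riemann surface $X$, let $\Quad(X)$ be the
finite-dimensional real vector space of quadratic differentials that
are holomorphic except for at most simple poles at the punctures, and
real along~$\partial X$. Away from its zeros and poles, a non-zero
differential $q$ equals $dz^2$ in \emph{natural coordinates} $z=x+iy$,
which are unique up to $z\mapsto\pm z+c$. We write $\ell_q$ and $A_q$
for length and area in the flat metric~$\abs{dz}$.

\begin{citethm}[{\cite[\S24]{Str}; see also \cite[Expos\'e 5]{FLP}}]
  \label{thm:transverse}
  Let $q$ be a holomorphic quadratic differential on $X^\circ$. Let
  $\gamma\subset X^\circ$ be a simple polygonal loop that avoids the
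  zeros of $q$ and along which $x$ is locally strictly monotone. Then
  $\gamma$ minimizes $\int\abs{dx}$ in its free homotopy class. In
  particular, $\ell_q[\gamma]\ge\int_\gamma\abs{dx}$.
\end{citethm}

\subsection{Teichm\"uller space}
A Beltrami differential $\nu$ on $X$ with $\norm\nu_\infty<1$ defines
a new complex structure~$X^\nu$. The reduced Teichm\"uller space
$\Teich(X)$ is the set of these structures modulo conformal
isomorphisms isotopic to the identity. Isotopies fix the punctures but
may slide along the boundary.

\begin{citethm}[{Ahlfors, Bers, Earle; see \cite[Chapter 6]{Hub} and
    \cite{Earle}}]\label{thm:bers}
  The space $\Teich(X)$ is a manifold, and the projection
  $\Phi(\nu)=[X^\nu]$ is $C^1$. The tangent space at $X$ is
  $\Quad(X)^*$, and $d\Phi_0(\nu)$ is the functional
  $q\mapsto\Re\int_Xq\nu$.
\end{citethm}

Given a non-zero $q\in\Quad(X)$ and $K\ge1$, we write $X_K$ for
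$X^\nu$ with $\nu=\frac{K-1}{K+1}\,\bar q/\abs q$. This surface
carries a differential $q_K$ with natural coordinates $Kx+iy$ and
area $KA_q(X)$.

\subsection{Normal families}

\begin{lemma}\label{lem:min}
  If $f\colon R\hookrightarrow S$ is essential and $S$ is connected,
  then $[f]$ contains a quasi-conformal open embedding of least
  dilatation.
\end{lemma}

\begin{proof}
  If $S$ is exceptional, the hypothesis forces $R$ to be connected and
  planar, with $f(R^\bullet)$ containing the punctures of~$S$. Cap off
  $\partial R$ and uniformize, to get a conformal embedding that
  agrees with $f$ over those punctures. It is homotopic to $f$, since
  the pure mapping class group of $S$ is trivial.

  Otherwise take $g_n\in[f]$ with dilatations decreasing to the
  infimum~$K$. Their Dirichlet energies, for a smooth metric on $S$,
  are bounded. Fix $z\in R^\bullet$ and a small~$\delta$. By the
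  length--area inequality, there is a coordinate disk $D_n$ about $z$,
  of radius between $\delta$ and $\sqrt\delta$, such that
  $g_n(\partial D_n)$ has length $O(\abs{\log\delta}^{-1/2})$
  uniformly in~$n$. This curve bounds a small disk in~$S$. That disk
  is $g_n(D_n)$, as otherwise the two would form an exceptional
  sphere. So the $g_n$ are equicontinuous, and we may assume that they
  converge locally uniformly on $R^\bullet$ to some~$g$.

  On each component, $g$ is constant or a $K$-quasi-conformal
  embedding \cite[\S II.5]{LV}, and Lemma~\ref{lem:essential} rules
  out constants. As in Hurwitz's theorem, $g$ is injective, carries
  $R^\circ$ into $S^\circ$, and has the same preimage of each puncture
  as $g_n$ for large~$n$. Finally, $g\circ r$ is homotopic to
  $g_n\circ r$ along geodesics of a metric on $S^\circ$ that is
  cylindrical near the punctures. (Near a point sent to a puncture the
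  homotopy is $g^{1-s}g_n^s$ in a local coordinate, so it is
  continuous there too.)
\end{proof}

\section{Slit differentials and the embedding criterion}\label{sec:slit}

\begin{definition}
  Let $X$ be connected, and regard a conformal open embedding as an
  inclusion $R^\bullet\subset X$. A non-zero $q\in\Quad(X)$ is a
  \emph{slit differential} for it if $X\setminus R^\bullet$ has
  measure zero, and $q|_{R^\bullet}$ extends holomorphically to
  $\partial R$ and is non-negative on vectors tangent to~$\partial R$.
\end{definition}

We will need nothing more about the shape of $X\setminus R^\bullet$.

\begin{proposition}\label{prop:mult}
  Let $f\colon R\hookrightarrow S$ be essential, with $S$ connected,
  and suppose that $[f]$ contains no annular conformal embedding. Then
  there are a conformal inclusion $R^\bullet\subset X$, a slit
  differential for it, and $K\ge1$, such that $S=X_K$ and the
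  inclusion lies in~$[f]$.
\end{proposition}

\begin{proof}
  Take $g$ from Lemma~\ref{lem:min}, with dilatation
  $K=\frac{1+k}{1-k}$. Let $X$ be $S$ with the complex structure
  transported from $R$ on $g(R^\bullet)$, and left unchanged on the
  complement~$E$. We identify $R^\bullet$ with its image in~$X$. Then
  $S=X^\mu$ with $\norm\mu_\infty\le k$.

  \smallskip\noindent\textbf{Two deformations of $X$.}
  Let $\Omega$ be the convex set of triples $v=(w,\lambda,\sigma)$,
  where
  \begin{itemize}
  \item $w$ is a smooth vector field on the double of $R$ that
    vanishes at the punctures and points strictly into $R$
    along~$\partial R$;
  \item $\lambda$ is a bounded Beltrami differential on $X$ that
    vanishes off~$E$; and
  \item $\sigma$ is a Beltrami differential on $X$ with
    $\norm\sigma_\infty<1$.
  \end{itemize}
  Let $t>0$ be small, and let $\psi_t$ be the flow of~$w$. The first
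  deformation makes room around~$R$. Define $a_t$ to be the Beltrami
  coefficient of $\psi_{-t}$ on $R^\bullet$, and $t\lambda$ on~$E$.
  Then $\psi_t$ embeds the neighborhood $\psi_{-t}(R^\bullet)$ of $R$
  conformally in~$X^{a_t}$.

  The second deformation moves $X$ toward~$S$. Put
  \[
    \mu_t=(1-t)\mu+tk\sigma,\qquad
    b_t=\frac{\mu-\mu_t}{1-\bar\mu\mu_t}.
  \]
  Since $\zeta\mapsto(\mu-\zeta)/(1-\bar\mu\zeta)$ is an involution,
  the chain rule shows that the Beltrami coefficient of the identity
  $X^{b_t}\to S$ has absolute value
  $\abs{\mu_t}\le k(1-t+t\norm\sigma_\infty)$.

  If $\Phi(a_t)=\Phi(b_t)$, we obtain an embedding
  \[
    R\xrightarrow{\ \psi_t\ }X^{a_t}\cong X^{b_t}\longrightarrow S
  \]
  in $[f]$. For $k>0$ its dilatation is less than $K$, and for $k=0$
  it is an annular conformal embedding. Both are impossible, so
  \begin{equation}\label{eq:differ}
    \Phi(a_t)\ne\Phi(b_t).
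  \end{equation}

  \smallskip\noindent\textbf{The multiplier.}
  Extend $\dbar w$ from $R^\bullet$ to $X$ by zero. In $L^\infty$ we
  have
  \[
    a_t=t(\lambda-\dbar w)+O(t^2),\qquad
    b_t=t\,\frac{\mu-k\sigma}{1-\abs\mu^2}+O(t^2).
  \]
  Work in a chart of $\Teich(X)$ modeled on the tangent space
  $\Quad(X)^*$, and put $F_t(v)=(\Phi(b_t)-\Phi(a_t))/t$. On each
  finite-dimensional simplex in $\Omega$, Theorem~\ref{thm:bers} shows
  that $F_t$ is continuous and converges uniformly, as $t\to0$, to the
  affine map $L\colon\Omega\to\Quad(X)^*$ given by
  \begin{equation}\label{eq:L}
    L(v)(q)=\Re\int_Rq\,\dbar w\;-\;\Re\int_Eq\lambda
      \;+\;\Re\int_Xq\,\frac{\mu-k\sigma}{1-\abs\mu^2}.
  \end{equation}
  Suppose that $0$ is interior to $L(\Omega)$. Then $L$ maps some
  simplex in $\Omega$ bijectively to a simplex $\Delta$ with $0$ in
  its interior. For small $t$, the map $u\mapsto u-F_t(L^{-1}u)$ sends
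  $\Delta$ into itself. By Brouwer's theorem it has a fixed point, so
  $F_t$ has a zero, contrary to~\eqref{eq:differ}. Hence $0$ is not
  interior to the convex set $L(\Omega)$, and there is a non-zero
  $q\in\Quad(X)$ with $L(v)(q)\ge0$ for all $v\in\Omega$.

  By continuity this inequality persists when $\norm\sigma_\infty\le1$
  and $w$ points only weakly inward. Each term of \eqref{eq:L} can now
  be made to vanish, by taking $w=0$, $\lambda=0$, or $k\sigma=\mu$.
  So each term is non-negative on its own.

  \smallskip\noindent\textbf{The three terms.}
  Taking $\lambda=\bar q/\abs q$ on $E$ shows that $E$ has measure
  zero. Taking $\sigma=\bar q/\abs q$ gives
  \[
    \int_X\frac{\Re(q\mu)-k\abs q}{1-\abs\mu^2}\ge0.
  \]
  As $\abs\mu\le k$, this forces $\mu=k\bar q/\abs q$ almost
  everywhere, that is, $S=X_K$.

  For the remaining term, take a coordinate disk $D$ in the double,
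  without punctures, in which $R^\bullet$ is the upper half~$D^+$.
  Extend the integrable function $q$ from $D^+$ to $D$ by
  $q(\bar z)=\overline{q(z)}$. For $\xi\in C_c^\infty(D)$, the field
  $w(z)=\xi(z)+\overline{\xi(\bar z)}$ is tangent to $\partial R$, so
  both $w$ and $-w$ are allowed. Thus
  \[
    \Re\int_Dq\,\dbar\xi=\Re\int_{D^+}q\,\dbar w=0.
  \]
  The same holds for $i\xi$, so by Weyl's lemma $q$ is holomorphic
  on~$D$. By symmetry it is real on $D\cap\RR$. For any
  $w\in C_c^\infty(D)$ with $\Im w\ge0$ on $\RR$, Stokes' theorem now
  gives
  \[
    0\le\Re\int_{D^+}q\,\dbar w=\frac12\int_{D\cap\RR}q\,\Im w\,dx.
  \]
  So $q\ge0$ along $\partial R$, and $q$ is a slit differential.
\end{proof}

\begin{proposition}\label{prop:round}
  If $q$ is a slit differential for $R^\bullet\subset X$, then
  $\SF[R\hookrightarrow X_K]\ge K$ for every $K\ge1$.
\end{proposition}

\begin{proof}
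  The flat metric makes $R$ a compact Euclidean cone surface with
  horizontal boundary, of area $A\coloneqq A_q(R)=A_q(X)$. Triangulate
  it by Euclidean triangles, with all zeros and punctures among the
  vertices. Take $\eps\in(0,1)$ so small that every non-horizontal
  edge makes an angle greater than $\arcsin\eps$ with the horizontal.

  \smallskip\noindent\textbf{Rounding.}
  The heights $h(e)=\int_e\abs{dy}$ of the edges satisfy a homogeneous
  linear system with integer coefficients: horizontal edges have
  height zero, and in each triangle one height is the sum of the other
  two. Choose a nearby rational solution $h'\ge0$, with common
  denominator~$N$. On each triangle there is an affine function $y'$,
  zero at a lowest vertex, that changes by $\pm h'(e)$ along each
  edge~$e$. If $h'$ is close enough to $h$, we can arrange that
  \[
    \abs{\nabla y'-\nabla y}<\eps.
  \]
  Put $\theta=\dist(Ny',\ZZ)$. On an edge $e$, parametrized linearly
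  by $s\in[0,1]$ from either end, $\theta=\dist(Nh'(e)s,\ZZ)$. So
  $\theta$ is a well-defined continuous function $R\to[0,\frac12]$,
  which vanishes at the vertices and on~$\partial R$.

  For $0<t<\frac12$, the set $C_t=\theta^{-1}(t)$ meets each triangle
  in parallel segments, which join in pairs at interior points of
  non-horizontal edges. Thus $C_t$ is a simple closed multi-curve. It
  moves by an isotopy in $R^\circ$ as $t$ varies; call its
  class~$[C]$. Its segments are within angle $\arcsin\eps$ of the
  horizontal. By the choice of $\eps$, all such directions with $dx>0$
  cross a given non-horizontal edge in the same sense. Hence $x$ is
  locally strictly monotone along~$C_t$, even at the corners.

  \smallskip\noindent\textbf{Extremal length in $R$.}
  For any conformal metric $\rho\abs{dz}$ on $R$, the coarea formula
  and Cauchy--Schwarz give
  \[
    \tfrac12\ell_\rho[C]\le\int_0^{1/2}\!\!\int_{C_t}\rho\,\abs{dz}\,dt
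    =\int_R\rho\,\abs{\nabla\theta}\,dx\,dy
    \le N(1+\eps)\sqrt{A\cdot A_\rho(R)}.
  \]
  So $\EL_R[C]\le4N^2(1+\eps)^2A$.

  \smallskip\noindent\textbf{Extremal length in $X_K$.}
  By Theorem~\ref{thm:transverse} and the coarea formula,
  \[
    \tfrac12\ell_{q_K}[C]\ge\int_0^{1/2}\!\!\int_{C_t}K\abs{dx}\,dt
    =K\int_R\abs{\partial_y\theta}\,dx\,dy\ge KN(1-\eps)A.
  \]
  As $q_K$ has area $KA$, we get $\EL_{X_K}[C]\ge4KN^2(1-\eps)^2A$. In
  particular $\EL_R[C]\ne0$, by~\eqref{eq:qc}. The stretch factor is
  therefore at least $K(1-\eps)^2/(1+\eps)^2$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:qc}]
  By \eqref{eq:qc}, every embedding in $[f]$ has dilatation at least
  $\SF[f]$. It remains to find one of dilatation at most
  $\max(1,\SF[f])$. If $[f]$ contains an annular conformal embedding,
  we are done. Otherwise Proposition~\ref{prop:mult} gives an
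  inclusion $R^\bullet\subset X_K=S$ in $[f]$ of dilatation $K$, and
  $K\le\SF[f]$ by Proposition~\ref{prop:round}. This inclusion is
  Lipschitz for the flat path metrics, so it extends continuously to
  $\partial R$ and is an embedding in the sense of
  Section~\ref{sec:top}.
\end{proof}

\section{Strict embeddings}\label{sec:strict}

For Theorems~\ref{thm:strict} and~\ref{thm:cover} we need one upper
bound on the stretch factor. As in \cite{KPT}, it comes from an area
estimate, which is Theorem~4 there. The proof there uses
subharmonicity on the pieces of two decompositions of~$S$. Summing
over the fibers of the cover lets us use it just once.

\begin{lemma}\label{lem:area}
  Let $S$ be connected, and let $Z\subset S^\bullet$ be compact with
  $Z\ne S$. There is $\kappa<1$ such that
  $A_q(p^{-1}Z)\le\kappa A_q(\wt S)$ for every finite cover
  $p\colon\wt S\to S$ and every integrable holomorphic quadratic
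  differential $q$ on~$\wt S^\circ$.
\end{lemma}

\begin{proof}
  Let $W$ be $S^\bullet$ minus a point outside~$Z$. Being non-compact,
  $W$ carries a meromorphic quadratic differential $\phi$ with simple
  poles at the punctures and no other poles or zeros
  \cite[\S26]{For}. Then $q/p^*\phi$ is holomorphic on $p^{-1}W$, so
  \[
    H(z)=\sum_{p(\tilde z)=z}\abs{q/p^*\phi}(\tilde z)
  \]
  is subharmonic on~$W$. Moreover $A_q(p^{-1}B)=\int_BH\abs\phi$ for
  Borel sets $B\subset W$. Fix a compact subsurface $V\subset W$ with
  $Z$ in its interior. The maximum principle, followed by the mean
  value inequality on small disks centered on $\partial V$, gives
  \[
    \max_ZH\le\max_{\partial V}H\le c\int_{W\setminus Z}H\abs\phi,
  \]
  with $c$ independent of $p$ and~$q$. Hence
  $A_q(p^{-1}Z)\le c'A_q(\wt S\setminus p^{-1}Z)$, where
  $c'=c\int_Z\abs\phi$. Take $\kappa=c'/(1+c')$.
\end{proof}

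We also use the existence of Jenkins--Strebel differentials.

\begin{citethm}[{\cite[Theorem 21.1]{Str}}]\label{thm:js}
  Let $\gamma_1,\dots,\gamma_n$ be disjoint, non-trivial, pairwise
  non-homotopic simple loops on a connected Riemann surface $X$, and
  let $m_1,\dots,m_n>0$. There is an integrable holomorphic quadratic
  differential on $X^\circ$ for which $X$ is, up to measure zero, a
  disjoint union of horizontal cylinders with heights $m_i$ and cores
  homotopic to~$\gamma_i$.
\end{citethm}

\begin{lemma}\label{lem:annular}
  If $g\colon R\hookrightarrow S$ is an annular conformal embedding,
  with $S$ connected and $\partial R\ne\emptyset$, then $\wt\SF[g]<1$.
\end{lemma}

\begin{proof}
  Take $\kappa$ from Lemma~\ref{lem:area} with $Z=g(R)$. Let $\wt g$
  be a finite cover of $g$, and let $C$ be a simple closed multi-curve
  on $\wt R$ whose image has a non-trivial component. Group the
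  non-trivial components of $\wt g(C)$ into homotopy classes, with
  multiplicities~$m_i$. Let $q$ be given by Theorem~\ref{thm:js} on
  each component of $\wt S$ that contains one of them, and be zero on
  the others. If the cylinders have circumferences $l_i$, the total
  area is $A=\sum m_il_i$.

  Integrating over the horizontal circles gives
  $\ell_\rho[\wt g(C)]^2\le A\cdot A_\rho(\wt S)$ for every $\rho$, so
  $\EL_{\wt S}[\wt g(C)]\le A$. On the other hand, the flat metric
  pulls back to a metric on $\wt R$ of area at most $\kappa A$, in
  which $[C]$ has length at least $A$ by Theorem~\ref{thm:transverse}.
  So $\EL_{\wt R}[C]\ge A/\kappa$, and $\SF[\wt g]\le\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
  \textbf{\eqref{i:ann} $\Rightarrow$ \eqref{i:strict} and
    \eqref{i:sf}:} The first is clear, and the second follows from
  Lemma~\ref{lem:annular}.

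  \textbf{\eqref{i:strict} $\Rightarrow$ \eqref{i:near}:} Let the
  conformal embedding $g\in[f]$ omit an open disk~$U$. It remains
  conformal as a map to $S^\nu$ whenever $\nu$ is supported in~$U$. No
  non-zero $q\in\Quad(S)$ annihilates all such~$\nu$. By
  Theorem~\ref{thm:bers} and the implicit function theorem, the points
  $\Phi(\nu)$ fill a neighborhood of~$S$.

  \textbf{\eqref{i:near} or \eqref{i:sf} $\Rightarrow$ \eqref{i:ann}:}
  If \eqref{i:ann} fails, write $S=X_K$ as in
  Proposition~\ref{prop:mult}. Proposition~\ref{prop:round} gives
  $\SF[R\hookrightarrow X_{K'}]\ge K'$ for all $K'\ge1$. Taking $K'=K$
  shows that \eqref{i:sf} fails. Taking $K'$ slightly larger than $K$
  shows, by \eqref{eq:qc}, that \eqref{i:near} fails.
\end{proof}

\section{Finite covers}\label{sec:covers}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
  If a component of $R$ maps into a disk with at most one puncture,
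  all loops in it and in its lifts have trivial image. Discarding it
  changes none of the stretch factors, so we may assume that $f$ is
  essential. The identity cover gives $\wt\SF[f]\ge\SF[f]$.

  If $\SF[f]\ge1$, Proposition~\ref{prop:qc} gives an embedding in
  $[f]$ of dilatation $\SF[f]$. Its lifts have the same dilatation, so
  $\wt\SF[f]\le\SF[f]$ by~\eqref{eq:qc}.

  If $\SF[f]<1$ and $\partial R\ne\emptyset$, apply
  Theorem~\ref{thm:strict} and Lemma~\ref{lem:annular}. If $\SF[f]<1$
  and $R$ is closed and non-empty, the conformal embedding given by
  Theorem~\ref{thm:main} is onto. Any non-zero $q\in\Quad(S)$ would be
  a slit differential, so $\Quad(S)=0$ by
  Proposition~\ref{prop:round}. Thus $S$ is a sphere with at most
  three punctures. Its covers are unions of copies of $S$, on which
  all simple loops are trivial, and $\wt\SF[f]=0$.
\end{proof}

\begin{example}\label{ex:sphere}
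  Let $R$ be a sphere with four punctures, and let
  $f\colon R\hookrightarrow S$ forget one of them. Then $\SF[f]=0$,
  yet every conformal embedding of $R$ in $S$ is onto. So
  Theorem~\ref{thm:strict} needs $\partial R\ne\emptyset$. The double
  cover of $S$ branched over two punctures has four punctures, so it
  carries a non-zero quadratic differential, and the lift of $f$ has
  stretch factor~$1$ by Proposition~\ref{prop:round}
  and~\eqref{eq:qc}. So Theorem~\ref{thm:cover} does not extend to
  covers branched over punctures.
\end{example}

\section{A further question}\label{sec:future}

Both steps in Section~\ref{sec:slit} use the finite topology of the
surfaces. The first separates a convex set in a finite-dimensional
space, and the second rounds finitely many heights.

\begin{problem}
  For which Riemann surfaces of infinite topological type does
  $\SF[f]\le1$ imply that $f$ is homotopic to a conformal embedding?
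\end{problem}

\begin{thebibliography}{KPT22}

\bibitem[DH75]{DH}
A.~Douady and J.~Hubbard, \emph{On the density of Strebel
differentials}, Invent. Math. \textbf{30} (1975), 175--179.

\bibitem[Ear67]{Earle}
C.~J. Earle, \emph{Reduced Teichm\"uller spaces}, Trans. Amer. Math.
Soc. \textbf{126} (1967), 54--63.

\bibitem[EM78]{EM}
C.~J. Earle and A.~Marden, \emph{Conformal embeddings of Riemann
surfaces}, J. Analyse Math. \textbf{34} (1978), 194--203.

\bibitem[Eps66]{Eps}
D.~B.~A. Epstein, \emph{Curves on $2$-manifolds and isotopies}, Acta
Math. \textbf{115} (1966), 83--107.

\bibitem[FLP79]{FLP}
A.~Fathi, F.~Laudenbach, and V.~Po\'enaru, \emph{Travaux de Thurston
sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem[For81]{For}
O.~Forster, \emph{Lectures on Riemann surfaces}, Springer, 1981.

\bibitem[FB18]{FB}
M.~Fortier Bourque, \emph{The holomorphic couch theorem}, Invent.
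Math. \textbf{212} (2018), 319--406; arXiv:1503.05473.

\bibitem[Ham69]{Ham}
R.~S. Hamilton, \emph{Extremal quasiconformal mappings with prescribed
boundary values}, Trans. Amer. Math. Soc. \textbf{138} (1969),
399--406.

\bibitem[Hub06]{Hub}
J.~H. Hubbard, \emph{Teichm\"uller theory and applications to
geometry, topology, and dynamics}, vol.~1, Matrix Editions, 2006.

\bibitem[Iof75]{Ioffe}
M.~S. Ioffe, \emph{Extremal quasiconformal embeddings of Riemann
surfaces}, Siberian Math. J. \textbf{16} (1975), 398--411.

\bibitem[KPT22]{KPT}
J.~Kahn, K.~M. Pilgrim, and D.~P. Thurston, \emph{Conformal surface
embeddings and extremal length}, Groups Geom. Dyn. \textbf{16} (2022),
403--435; arXiv:1507.05294.

\bibitem[Kru79]{Kru}
S.~L. Krushkal, \emph{Quasiconformal mappings and Riemann surfaces},
Winston, 1979.

\bibitem[LV73]{LV}
O.~Lehto and K.~I. Virtanen, \emph{Quasiconformal mappings in the
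plane}, 2nd ed., Springer, 1973.

\bibitem[MS20]{MS}
M.~Masumoto and M.~Shiba, \emph{Closed continuations of Riemann
surfaces}, arXiv:2011.09615.

\bibitem[SS54]{SS}
M.~Schiffer and D.~C. Spencer, \emph{Functionals of finite Riemann
surfaces}, Princeton University Press, 1954.

\bibitem[Str84]{Str}
K.~Strebel, \emph{Quadratic differentials}, Springer, 1984.

\end{thebibliography}
\end{document}
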